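\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Local-density dependent Markov processes on graphons: the optimal rate at every density and from every initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a local-density dependent Markov process with Lipschitz rates on a graph with $N$ vertices, sampled from a graphon with degrees of order $d$. Keliger, Horv\'ath and Tak\'acs proved convergence to a non-local PDE when $d/\log N\to\infty$ and the data are continuous. We show that the process stays within $O(N^{-1/2})$ of its cavity approximation, defined on the universal cover of the graph. This rate is optimal. It holds uniformly over all $1\le d\le N$, all measurable graphons and all initial conditions, including those chosen after seeing the graph. For smooth rates the bias is $O(1/N)$. Both estimates rest on an inequality valid on every finite graph. We deduce convergence at rate $N^{-1/2}$ to a deterministic limit at every density when the initial states are independent. We also deduce the PDE limit, with the sharp error term $d^{-1/2}$, whenever $d\to\infty$.
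\end{abstract}

\section{Introduction}

Epidemics, opinions and many other processes on networks can be modelled by letting each vertex jump between finitely many states, at rates determined by the states of its neighbors. On the complete graph with $N$ vertices, Kurtz \cite{kurtz70,kurtz78} showed that the state densities follow a system of differential equations up to an error of order $N^{-1/2}$.

Keliger, Horv\'ath and Tak\'acs \cite[Theorem 1]{KHT} extended the law of large numbers to graphs sampled from a graphon $W$ with edge probabilities $\kappa W$. Write $d=N\kappa$. If $W$ and the limiting initial profile are continuous and $d/\log N\to\infty$, then the process converges in the interval norm to the solution of a non-local PDE. No rate is given. They also show that the PDE fails for bounded $d$, and they ask what replaces it.

The PDE cannot recover the accuracy of Kurtz's theorem on sparse graphs, since its error can be of order $d^{-1/2}$. It ignores the fluctuations inside a neighborhood, the feedback along an edge, and the position of the initial configuration relative to the edges. All three effects are already present on a tree. We prove that, at the scale $N^{-1/2}$, nothing else has to be taken into account.

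Our contributions are the following.
\begin{itemize}
\item We replace the PDE by the one-vertex marginals of the same dynamics on the universal cover of the graph. The error is then $O(N^{-1/2})$ in the norm used in \cite{KHT}. This holds for every $d\ge1$, with no regularity of $W$ and no condition on the initial state (Theorem \ref{t:main}).
\item On an arbitrary finite graph we bound the bias of this approximation by a weighted count of cycles (Theorem \ref{t:cover}). On sampled graphs the bound is $O(1/N)$ for smooth rates, at every density.
\item We deduce limit theorems with deterministic limits (Theorem \ref{t:limits}). They contain \cite[Theorem 1]{KHT}, add a rate to it, and cover bounded $d$.
\end{itemize}

Section \ref{s:related} discusses earlier work and Section \ref{s:graphs} fixes notation. Section \ref{s:setup} defines the model and states the results. The dynamics on trees is studied in Section \ref{s:trees}, and the stochastic process on graphs in Section \ref{s:conv}. Section \ref{s:concl} lists what remains open.

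\section{Related works}
\label{s:related}

For diverging degrees, Delmas et al.\ \cite{delmas} prove the PDE limit for SIS epidemics with almost everywhere continuous kernels, without the factor $\log N$. For rates that are affine in the neighborhood, Keliger \cite{quasi} obtains the error $d^{-1/2}$ on Erd\H os--R\'enyi graphs. Allmeier and Gast \cite{AG} bound the bias of the graphon approximation for pairwise interactions on dense graphs.

The closest quantitative results are due to Dionigi and Keliger \cite{DK}, who treat affine rates on block models with $d\ge N^\alpha$. They show that the mean-field error is $O(d^{-1/2})$ for general initial conditions and $O(d^{-1}+N^{-1/2})$ for homogeneous ones, and that both bounds are attained. Approximations that use the actual graph, with one ODE per vertex, are analysed in \cite{SK,KR}. Keliger and R\'ath \cite{KR} show for affine rates that their bias is of order $1/d$ and in general no smaller. None of these bounds tends to zero for bounded $d$.

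For bounded degrees, Ganguly and Ramanan \cite{GR} prove that local convergence of the graph, marked with the initial states, implies convergence to the dynamics on the limit graph. This identifies the limit asked for in \cite{KHT}, as the process on the branching tree of \cite{BJR}. Their theorem is qualitative and does not let the degrees grow.

The approximation we use is not new. It is the dynamic cavity method, or message passing \cite{KM,KN,MP}, and its description by an unwrapped graph is familiar from belief propagation \cite{weiss}. What is new, to our knowledge, is an error bound that is uniform in the degree and the initial condition. It applies equally to dense graphs, which are far from locally tree-like.

Several tools are borrowed. We compare generators as in Gast's proof that mean-field approximations have bias $1/N$ \cite{gast}, with the semigroup on the cover in place of the ODE flow. First-order influence bounds are classical \cite{liggett}. Related uses of causal chains and first-passage percolation appear in \cite{GR,LYZ}. We also use Marton's coupling \cite{marton} and an inequality of Ivanisvili, van Handel and Volberg \cite{IHV}.

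\section{Graphs, graphons and trees}
\label{s:graphs}

\subsubsection*{Sampling}

A graphon is a symmetric Borel function $W:[0,1]^2\to[0,1]$, and $\W f(x)=\int_0^1W(x,y)f(y)\dd y$. The labels $U_1\le\dots\le U_N$ are either ordered independent uniform variables (\emph{random labels}) or $U_i=i/N$ (\emph{grid labels}). Given the labels, the graph $G^N$ contains each edge $ij$ independently with probability $\kappa W(U_i,U_j)$. Throughout,
$$d:=N\kappa\in[1,N].$$
For a vertex $i$ and a vertex set $D$ of any graph, put $\rho_i=1+\deg(i)/d$ and $\rho(D)=\sum_{i\in D}\rho_i$.

\subsubsection*{Norms}

Let $\cS$ be a finite set, $\|\cdot\|$ the $\ell^1$ norm on $\R^\cS$, and $\Delta$ the set of probability vectors. For $f:[0,1]\to\R^\cS$ let
$$\|f\|_1=\int_0^1\|f(x)\|\dd x,\qquad \|f\|_\I=\sum_{s\in\cS}\sup_{I}\Big|\int_If_s(x)\dd x\Big|\le\|f\|_1,$$
where $I$ ranges over intervals.

Let $V(W)$ be the supremum over $y$ of the total variation of $W(\cdot,y)$. We measure the regularity of $W$ by
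$$\omega_W(\varepsilon)=\inf_{\widetilde W}\Big\{\|W-\widetilde W\|_*+\big(1+V(\widetilde W)\big)\varepsilon\Big\}.$$
The infimum is over graphons, and $\|\cdot\|_*$ is the $L^1$ norm for random labels and the supremum norm for grid labels. Approximation by step functions shows that $\omega_W(\varepsilon)\to0$ as $\varepsilon\to0$. This holds for every $W$ with random labels, and for continuous $W$ with grid labels. For Lipschitz kernels, block models and kernels such as $\ind{|x-y|<r}$ we have $V(W)<\infty$, so $\omega_W(\varepsilon)=O(\varepsilon)$.

\subsubsection*{Trees}

In a tree $\T$ with root $o$, let $|a|$ be the depth of the vertex $a$ and $a^-$ its parent. The branch $\T_a$ consists of $a$ and its descendants. We write $m(a,b)$ for the number of edges of the subtree spanned by $o$, $a$ and $b$.

The \emph{universal cover} $\T(G,i)$ of a finite graph $G$ at $i$ has as vertices the non-backtracking walks starting at $i$. The root is the walk of length zero, and the parent of a walk is obtained by deleting its last step. Let $\pi(a)$ be the endpoint of $a$. Then $\pi$ maps the neighbors of $a$ bijectively onto the neighbors of $\pi(a)$.

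The \emph{Poisson tree} $\T^d(x)$ has a root with label $x$. Each vertex has a Poisson$(d)$ number of candidate children with independent uniform labels. A candidate with label $y'$ and parent label $y$ is kept with probability $W(y,y')$.

\section{Setup of the model}
\label{s:setup}

\subsection{The process on a finite graph}

Vertex $i$ has a state $\sigma_i(t)\in\cS$, with indicator vector $\xi_i(t)\in\Delta$. Its environment is
$$\phi_i(t)=\frac1d\sum_{j\sim i}\xi_j(t).$$
It jumps from $s'$ to $s\neq s'$ at rate $q_{ss'}(\phi_i(t))$, where $q_{ss'}:\R_+^\cS\to\R_+$ is Lipschitz with constant $L_{ss'}$. The matrix $Q(\phi)$ has these off-diagonal entries and zero column sums. This defines a process on any finite graph, with $d\ge1$ as a normalising parameter. On $G^N$ we let $\xi^N(t,x)=\xi_i(t)$ for $x\in[\frac{i-1}N,\frac iN)$. Put
$$L=1+\sum_{s\ne s'}\big(q_{ss'}(0)+L_{ss'}\big),\qquad \gamma=\frac{2L}d .$$
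The total jump rate of $i$ is at most $L\rho_i$. Changing or deleting one neighbor changes the rates of $i$ by at most $\gamma$ in total.

We call the rates \emph{smooth} if they are $C^1$ with $\|\nabla q_{ss'}(\phi)-\nabla q_{ss'}(\psi)\|_\infty\le M_{ss'}\|\phi-\psi\|$. We then put $M=\sum_{s\neq s'}M_{ss'}$; otherwise $M=\infty$. For the SIS and SIR models $M=0$.

We construct the process from independent unit Poisson point processes $\Pi_i$ on $\R_+\times\cS\times\R_+$. At a point $(t,s,y)$ of $\Pi_i$ with $s\neq\sigma_i(t-)$, vertex $i$ jumps to $s$ if $y\le q_{s\sigma_i(t-)}(\phi_i(t-))$. The $\Pi_i$ are independent of the labels, the graph and the initial configuration. We write $\E_G$ for expectation conditional on these three. Unless stated otherwise, \emph{the initial configuration may depend on the labels and the edges in any way}.

The symbol $C$ denotes constants depending only on $|\cS|$ and $L$, and $C_T$ denotes quantities of the form $Ce^{CT}$. A fixed value $d\in(0,1)$ is also covered by our results: replace $(d,W,Q)$ by $(1,dW,Q(\cdot/d))$.

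\subsection{The cavity approximation}

Give each vertex $a$ of $\T(G,i)$ the initial state $\sigma_{\pi(a)}(0)$, and run the process on this tree. Let $v_i(t)\in\Delta$ be the law of the state of the root at time $t$. On an infinite tree this means the limit over truncations at depth $R\to\infty$, which exists by Section \ref{s:influence}. For $G=G^N$ let $v^N(t,x)=v_i(t)$ on $[\frac{i-1}N,\frac iN)$.

For example, take the SIR model with infection rate $\beta\phi_I$, recovery rate $1$ and no recovered vertices at time $0$. Then $v_{i,S}(t)=\xi_{i,S}(0)\prod_{j\sim i}H_{ji}(t)$, where the $H_{ji}$ solve the message passing equations of \cite{KN}:
$$H_{ji}'=1-H_{ji}-\frac\beta d\Big(H_{ji}-\xi_{j,S}(0)\prod_{k\sim j,\,k\ne i}H_{kj}\Big),\qquad H_{ji}(0)=1 .$$

The following is our main result.

\begin{theorem}
\label{t:main}
For every graphon $W$, all $1\le d\le N$, every initial condition and every $T>0$,
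\begin{equation}
\label{eq:main}
\E\sup_{0\le t\le T}\big\|\xi^N(t)-v^N(t)\big\|_\I\le\frac{Ce^{CT}}{\sqrt N}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:bias}
\E\sup_{0\le t\le T}\big\|\E_G\xi^N(t)-v^N(t)\big\|_1\le Ce^{CT}\min\Big\{\frac1{\sqrt N},\frac{1+M}N\Big\}.
\end{equation}
\end{theorem}

In particular the error tends to zero up to times $c\log N$, even for bounded $d$. The estimate \eqref{eq:bias} comes from a statement in which the graph is not random. With $\lambda=6L(T+1)$, define
$$\Lambda_i=\sum_{a\in\T(G,i)}\frac{(\lambda/d)^{|a|}}{|a|!},\qquad
\Theta_i=\sum_{\substack{\{a,b\}\subset\T(G,i)\\ a\ne b,\ \pi(a)=\pi(b)}}\rho_{\pi(a)}\frac{(\lambda/d)^{m(a,b)}}{m(a,b)!}.$$
Two distinct non-backtracking walks with the same endpoints enclose a cycle, so $\Theta_i$ is a weighted count of cycles near $i$.

\begin{theorem}
\label{t:cover}
For every finite graph $G$, every initial configuration and every vertex $i$,
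$$\sup_{0\le t\le T}\|\E_G\xi_i(t)-v_i(t)\|\le C(1+T)\sqrt{\Lambda_i\Theta_i}.$$
If the rates are smooth, the left-hand side is also at most $2L(T+M)\Theta_i$.
\end{theorem}

Suppose for instance that $G$ has girth $g$ and degrees at most $Kd$, with $K\ge1$. At most $(m+1)^2(Kd)^{m-1}$ of the pairs in $\Theta_i$ have $m(a,b)=m$, because the last step is forced. Hence
$$\Lambda_i\le e^{K\lambda},\qquad\Theta_i\le\frac2d\sum_{m\ge g}(m+1)^2\frac{(K\lambda)^m}{m!}.$$
So the approximation is accurate when either the degree or the girth is large. On $G^N$, a fixed vertex lies on at most $d^m/N$ cycles of length $m$ in expectation, and each has weight of order $d^{-m}$. This cancellation is the reason that $d$ does not appear in Theorem \ref{t:main}.

\subsection{Deterministic limits}

Fix a Borel function $u(0,\cdot):[0,1]\to\Delta$. Let $u$ be the $\Delta$-valued solution of the equation from \cite{KHT},
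\begin{equation}
\label{eq:PDE}
\partial_tu(t,x)=Q\big(\W u(t,x)\big)u(t,x).
\end{equation}
Let $u^d(t,x)$ be the law of the state of the root of $\T^d(x)$, averaged over the tree. Here the initial states are independent given the tree, with law $u(0,y)$ at a vertex with label $y$. Put $\varepsilon_N=\E\|\xi^N(0)-u(0)\|_\I$.

\begin{theorem}
\label{t:limits}
The following hold for every graphon $W$ and all $1\le d\le N$.
\begin{enumerate}[label=(\alph*)]
\item Let the labels be random. Given the labels, let the initial states be independent with laws $u(0,U_i)$, and independent of the edges. Then
$$\E\sup_{t\le T}\|\xi^N(t)-u^d(t)\|_\I\le C_TN^{-1/2}.$$
\item If the initial configuration is independent of the edges given the labels, then
$$\E\sup_{t\le T}\|\xi^N(t)-u^d(t)\|_\I\le C_T\,\omega_W(\varepsilon_N+N^{-1/2}).$$
\item For an arbitrary initial condition,
$$\E\sup_{t\le T}\|\xi^N(t)-u(t)\|_\I\le C_T\big(\omega_W(\varepsilon_N+N^{-1/2})+d^{-1/2}\big).$$
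\item For $t\le T$ and all $x$, $\ \|u^d(t,x)-u(t,x)\|\le C_T\min\{d^{-1/2},(1+M)/d\}$.
\end{enumerate}
\end{theorem}

The initial error is bounded, so the hypothesis of \cite[Theorem 1]{KHT} gives $\varepsilon_N\to0$. Thus (c) contains that theorem, with $d\to\infty$ in place of $d/\log N\to\infty$. Continuity of $u(0)$ is not needed, nor is continuity of $W$ when the labels are random.

The exponents above cannot be improved.

\begin{prop}
\label{p:sharp}
Let $W\equiv1$. In each case below there are fixed rates, constants $T,c>0$ and deterministic initial conditions with the stated property.
\begin{enumerate}[label=(\roman*)]
\item For all $1\le d\le N$, the left-hand side of \eqref{eq:main} is at least $cN^{-1/2}$. This remains true if $v^N$ is replaced by any function of the labels, the graph and the initial configuration.
\item For $d=N$ and all large $N$ divisible by $3$, the left-hand side of \eqref{eq:bias} is at least $cN^{-1/2}$. For another, smooth, choice of rates it is at least $c/N$.
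\item For all $1\le d\le N/2$ we have $\varepsilon_N=0$ and $\E\|\xi^N(T)-u(T)\|_\I\ge cd^{-1/2}$.
\end{enumerate}
\end{prop}

\section{Properties of the process on trees}
\label{s:trees}

\subsection{The influence of one and of two branches}
\label{s:influence}

Fix a rooted tree $\T$ and a function $f:\cS\to[0,1]$. A \emph{system} $X$ is a finite subtree containing the root, together with a state at each of its vertices. Let $F_t(X)=\E f(\sigma_o(t))$ for the process on this subtree started from these states.

Two systems \emph{differ below $a$} if they have the same vertices and states outside $\T_a$. Four systems $X^{\alpha\beta}$, $\alpha,\beta\in\{0,1\}$, form a \emph{rectangle at $(a,b)$} if $X^{0\beta},X^{1\beta}$ differ below $a$ for each $\beta$, and $X^{\alpha0},X^{\alpha1}$ differ below $b$ for each $\alpha$. Put
$$w_k(t)=\frac{(\gamma t)^k}{k!},\qquad B_m(t)=3^m\big(w_m(t)+M\gamma\,w_{m-1}(t)\big)\quad(m\ge1).$$
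Since $\lambda/d=3\gamma(T+1)$,
\begin{equation}
\label{eq:B}
B_m(T)\le(1+Mm)\frac{(\lambda/d)^m}{m!},\qquad\int_0^TB_m(t)\dd t\le(T+M)\frac{(\lambda/d)^m}{m!}.
\end{equation}
The next lemma does not involve the degrees of the tree. It is important that $M$ enters linearly.

\begin{lemma}
\label{l:influence}
(a) If $X,X'$ differ below $a$, then $|F_t(X)-F_t(X')|\le w_{|a|}(t)$.

(b) For smooth rates and a rectangle at $(a,b)$ with $m=m(a,b)\ge1$,
$$\big|F_t(X^{11})-F_t(X^{10})-F_t(X^{01})+F_t(X^{00})\big|\le B_m(t).$$
\end{lemma}

\begin{proof}
(a) The case $|a|=0$ is trivial. Otherwise drive both systems by the same Poisson processes. The first disagreement outside $\T_a$ can only appear at $a^-$, and it does so at rate at most $\gamma$. At that moment the systems differ below $a^-$. By the strong Markov property and induction, the difference is at most $\int_0^t\gamma w_{|a|-1}(t-\tau)\dd\tau=w_{|a|}(t)$.

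(b) If one of $a,b$ lies in the branch of the other, then $m=\max(|a|,|b|)$, and (a) gives the bound $2w_m(t)\le B_m(t)$. This covers $m=1$. Now let the two branches be disjoint, so that $m\ge2$, and use induction on $m$. We may assume that $a^-$ and $b^-$ belong to the systems, since otherwise the expression vanishes.

We couple the four processes until they first disagree outside $\T_a\cup\T_b$. All vertices other than $a^-,b^-$ use common Poisson processes. Up to the stopping time, the configuration in $\T_a$ then depends only on $\alpha$, and that in $\T_b$ only on $\beta$.

Consider a jump of $p\in\{a^-,b^-\}$ to a given state, and let $q^{\alpha\beta}$ be its rates in the four systems. For this jump, rename the values of each index so that $q^{00}$ is the smallest, and write
$$q^{10}=q^{00}+x,\qquad q^{01}=q^{00}+y,\qquad q^{11}=q^{00}+x+y+z.$$
Then $x,y\ge0$ and $z\ge-x-y$. Let all four systems jump together at rate $q^{00}$. Let the systems $10$ and $11$ jump together at rate $x$ (an \emph{$\alpha$-jump}), and the systems $01$ and $11$ at rate $y$ (a \emph{$\beta$-jump}). If $z>0$, let system $11$ also jump alone at rate $z$. If $z<0$, remove system $11$ from a portion of the $\alpha$- and $\beta$-jumps of total rate $|z|$. The added or altered jumps are called \emph{exceptional} instead. Each system has its correct rates.

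The $\alpha$-jumps occur only at $a^-$, at total rate at most $\gamma$. After one of them the four systems form a rectangle at $(a^-,b)$, and $m(a^-,b)=m-1$. The $\beta$-jumps are symmetric.

Exceptional jumps occur only if $a^-=b^-=p$, and then $|p|=m-2$. The four environments of $p$ have the form $\phi+\alpha h+\beta k$ with $\|h\|,\|k\|\le2/d\le\gamma$. So the total rate of exceptional jumps is at most $M\gamma^2$. After one of them the systems differ below $p$, and (a) applies.

If none of these jumps occurs by time $t$, the four roots agree. The expression in (b) is therefore at most
\begin{align*}
\int_0^t\big(2\gamma B_{m-1}(\tau)+2M\gamma^2w_{m-2}(\tau)\big)\dd\tau
=\tfrac23B_m(t)+2M\gamma w_{m-1}(t)\le B_m(t),
\end{align*}
because $3^{m-1}\ge2$.
\end{proof}

Suppose a locally finite tree has $n_R$ vertices at depth $R$. Changing their branches one at a time, we see from (a) that the values of $F_t$ for the truncations at depths $R$ and $R'>R$ differ by at most $n_Rw_R(t)$. For the cover of a graph on $N$ vertices $n_R\le N^R$, and for the Poisson tree $\E n_R\le d^R$. Hence the limits defining $v_i$ and $u^d$ exist, uniformly for $t\le T$ and $x\in[0,1]$.

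\subsection{The PDE as the limit of large degree}

For a bounded measurable path $\phi:[0,T]\to\R_+^\cS$, let $\Psi_t^x(\phi)\in\Delta$ solve $y'=Q(\phi(t))y$ with $y(0)=u(0,x)$. Let $P^\phi_{\tau,t}$ be the corresponding propagators, which are stochastic matrices. Duhamel's formula reads
\begin{equation}
\label{eq:duhamel}
\Psi^x_t(\phi)-\Psi^x_t(\psi)=\int_0^tP^\psi_{\tau,t}\big[Q(\phi(\tau))-Q(\psi(\tau))\big]\Psi^x_\tau(\phi)\dd\tau ,
\end{equation}
and so
\begin{equation}
\label{eq:lip}
\|\Psi^x_t(\phi)-\Psi^x_t(\psi)\|\le2L\int_0^t\|\phi(\tau)-\psi(\tau)\|\dd\tau .
\end{equation}
Equation \eqref{eq:PDE} says that $u(t,x)=\Psi^x_t(\W u(\cdot,x))$. By \eqref{eq:lip} and Picard iteration in the supremum norm, it has a unique Borel $\Delta$-valued solution.

\begin{proof}(Theorem \ref{t:limits}(d))
Truncate $\T^d(x)$ at depth $R$, and let $u^{d,R}(t,x)$ be the law of the root. Delete the root, and run the process on the remaining branches with the same Poisson processes. Let $\xi^*_j$ be the resulting trajectory of a child $j$ of the root, and put $\phi^*=d^{-1}\sum_j\xi_j^*$.

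In the branch of $j$, the first disagreement with the original process occurs at $j$, at rate at most $\gamma$. Thus $\E\|\phi_o(t)-\phi^*(t)\|\le2\gamma T$. The chain driven by $\Pi_o$ in the environment $\phi^*$ therefore differs from $\sigma_o$ with probability at most $2L\gamma T^2$. The path $\phi^*$ is independent of $\Pi_o$ and $\sigma_o(0)$, so
$$\|u^{d,R}(t,x)-\E\Psi_t^x(\phi^*)\|\le C_T/d .$$

The vector $\phi^*(t)$ is compound Poisson with mean $\psi(t)=\W u^{d,R-1}(t,x)$, and $\E\|\phi^*(t)-\psi(t)\|^2\le|\cS|/d$. By \eqref{eq:lip}, $\|\E\Psi^x_t(\phi^*)-\Psi^x_t(\psi)\|\le C_Td^{-1/2}$.

For smooth rates, take $\phi=\phi^*$ in \eqref{eq:duhamel}. Replace $\Psi^x_\tau(\phi^*)$ by $\Psi^x_\tau(\psi)$, and the bracket by its linearisation at $\psi(\tau)$. The resulting integral has mean zero, and the error is at most $C_T(1+M)\int_0^T\|\phi^*-\psi\|^2\dd\tau$. So the bound improves to $C_T(1+M)/d$.

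Letting $R\to\infty$ gives
$$\|u^d(t,x)-\Psi^x_t(\W u^d(\cdot,x))\|\le C_T\min\{d^{-1/2},(1+M)/d\}.$$
Now apply \eqref{eq:lip} and Gronwall's inequality to $\sup_x\|u^d(t,x)-u(t,x)\|$.
\end{proof}

\section{Convergence of the stochastic process}
\label{s:conv}

\subsection{The spread of disagreements}

Give the edges of a finite graph $H$ independent exponential passage times of rate $\gamma$. Let $\cC(i)$ be the set of vertices within passage time $T$ of $i$, and put $h_i=\E[|\cC(i)|\mid H]$. Note that $j\in\cC(i)$ if and only if $i\in\cC(j)$.

Consider two processes on the vertex set of $H$, whose graphs, rates and initial states are fixed but may differ. Outside a set $D_0$ they have the same initial states and use the same $\Pi_i$. Let $D(t)$ consist of $D_0$ and the vertices at which they have disagreed by time $t$. A vertex enters $D(t)$ at rate equal to the sum of the absolute differences between its jump rates in the two processes.

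\begin{lemma}
\label{l:spread}
Let $n_i(D)$ be the number of $H$-neighbors of $i$ in $D$. Suppose each $i\notin D(t-)$ enters at rate at most $b_i+\gamma n_i(D(t-))$, with constants $b_i\ge0$. Then
\begin{equation}
\label{eq:spread}
\pr(j\in D(T))\le\sum_i\big(\ind{i\in D_0}+Tb_i\big)\pr(j\in\cC(i)).
\end{equation}
If all $b_j=0$ and $D_0=\{i\}$, then $\E\Phi(D(T))\le\E\Phi(\cC(i))$ for every increasing set function $\Phi$.
\end{lemma}

\begin{proof}
Let $g(t,D)$ be the expectation of $\Phi$ evaluated at the set of vertices within passage time $T-t$ of $D$. It is increasing in $D$. By lack of memory,
$$\partial_tg(t,D)+\sum_{i\notin D}\gamma n_i(D)\big(g(t,D\cup\{i\})-g(t,D)\big)=0 .$$
Vertices enter $D(t)$ one at a time, so Dynkin's formula gives
$$\E\Phi(D(T))\le g(0,D_0)+\sum_ib_i\int_0^T\E\big[g(t,D(t)\cup\{i\})-g(t,D(t))\big]\dd t .$$
This proves the second claim. For $\Phi(D)=\ind{j\in D}$, adding $i$ to $D$ increases $g$ by at most $\pr(j\in\cC(i))$, which proves \eqref{eq:spread}.
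\end{proof}

\begin{lemma}
\label{l:cluster}
Let $H$ have $N$ vertices and independent edges of probabilities at most $2\kappa$. Then $|\cC(i)|$ is stochastically dominated by a geometric variable of mean $e^{4LT}$. Furthermore,
$$\E\exp\big(\tfrac12e^{-4LT}h_i\big)\le2,\qquad\sum_i\E\rho(\cC(i))^2\le C_TN .$$
\end{lemma}

\begin{proof}
Give absent edges infinite passage time. The passage times of all pairs are then independent, with hazard rates at most $2\kappa\gamma$. So the cluster is dominated by a Yule process of rate $2N\kappa\gamma=4L$, whose size at time $T$ is geometric. The exponential moment follows by Jensen's inequality.

Next, $\rho(D)^2\le|D|\sum_{j\in D}\rho_j^2\le|D|^3+\sum_{j\in D}\rho_j^4$. By the symmetry of the clusters,
$$\sum_i\rho(\cC(i))^2\le\sum_i\big(|\cC(i)|^3+\rho_i^4|\cC(i)|\big).$$
Since $d\ge1$, we have $\E\rho_i^8\le C$, and the Cauchy--Schwarz inequality finishes the proof.
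\end{proof}

\subsection{Comparison with the universal cover}

When the process on $G$ is lifted to the cover, all copies of a vertex jump together. In the process on the cover they jump separately, at the same rates. The two generators therefore differ only by second differences.

\begin{proof}(Theorem \ref{t:cover})
Suppose first that the rates are smooth. Let $G$ have $N$ vertices, and truncate $\T(G,i)$ at depth $R$. For a configuration $\sigma$ on $G$, put $X=\sigma\circ\pi$ and $g_t(\sigma)=F_t(X)$. Write $X^{A\to s}$ for $X$ with the states on $A$ set to $s$. With $\mathcal L$ the generator on $G$,
$$\mathcal Lg_t(\sigma)=\sum_j\sum_{s\ne\sigma_j}q_{s\sigma_j}(\phi_j)\big[F_t(X^{\pi^{-1}(j)\to s})-F_t(X)\big].$$
A vertex $a$ of depth less than $R$ has the same environment in $X$ as $\pi(a)$ has in $\sigma$. So the backward equation on the tree gives
$$\partial_tg_t(\sigma)=\sum_j\sum_{s\ne\sigma_j}q_{s\sigma_j}(\phi_j)\sum_{a\in\pi^{-1}(j)}\big[F_t(X^{\{a\}\to s})-F_t(X)\big]+e_R .$$
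The term $e_R$ corrects the rates at depth $R$. By Lemma \ref{l:influence}(a), $|e_R|\le2L(1+N)N^Rw_R(T)$, which tends to $0$ as $R\to\infty$.

Fix $j$ and $s$. List $\pi^{-1}(j)$ as $a_1,\dots,a_n$, and put $A_k=\{a_1,\dots,a_k\}$ and $\Phi(A)=F_t(X^{A\to s})$. Telescoping twice,
\begin{multline*}
\Phi(A_n)-\Phi(\emptyset)-\sum_l\big[\Phi(\{a_l\})-\Phi(\emptyset)\big]\\
=\sum_{k<l}\big[\Phi(A_k\cup\{a_l\})-\Phi(A_k)-\Phi(A_{k-1}\cup\{a_l\})+\Phi(A_{k-1})\big].
\end{multline*}
The $(k,l)$ term comes from a rectangle at $(a_k,a_l)$. By Lemma \ref{l:influence}(b),
$$|\mathcal Lg_t-\partial_tg_t|\le L\sum_{\{a,b\}}\rho_{\pi(a)}B_{m(a,b)}(t)+|e_R|,$$
where the sum is over the pairs in $\Theta_i$. We also have
$$\E_Gf(\sigma_i(t))-g_t(\sigma(0))=\int_0^t\E_G\big[(\mathcal Lg-\partial_tg)_{t-\tau}(\sigma(\tau))\big]\dd\tau .$$
Use \eqref{eq:B}, let $R\to\infty$, and take the supremum over $f:\cS\to[0,1]$. This gives the bound $2L(T+M)\Theta_i$.

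For Lipschitz rates, let $0<\eta\le1$ and put $q^\eta_{ss'}(\phi)=\E q_{ss'}(\phi+Y)$, with $Y$ uniform on $[0,\eta/|\cS|]^\cS$. These rates keep the Lipschitz constants $L_{ss'}$ and the bound $L\rho_j$ on the total rate. They differ from the original rates by at most $L\eta$ in total. Shifting the density of $Y$ by $k$ changes it by at most $2|\cS|\|k\|/\eta$ in $L^1$. Hence the new rates are smooth, with $M\le2L|\cS|/\eta$.

Apply \eqref{eq:spread} with $D_0=\emptyset$ and $b_j=L\eta$. On any finite graph, passing from $q$ to $q^\eta$ changes the trajectory of $i$ with probability at most
\begin{equation}
\label{eq:mollify}
L\eta T\,h_i .
\end{equation}
A given path of length $k$ is crossed within time $T$ with probability at most $w_k(T)$. So $h_i\le\Lambda_i$ in $G$, and the same bound holds at the root of each truncated cover. Altogether
$$\sup_{t\le T}\|\E_G\xi_i(t)-v_i(t)\|\le C(1+T)\big(\eta\Lambda_i+\Theta_i/\eta\big).$$
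Minimising over $\eta\in(0,1]$ proves the claim when $\Theta_i\le\Lambda_i$. Otherwise the claim is trivial, since $\Lambda_i\ge1$.
\end{proof}

To estimate $\Lambda_i$ and $\Theta_i$ on $G^N$, we count walks in the complete graph $K_N$. The \emph{trace} of $a,b\in\T(K_N,i)$ is the connected subgraph of $K_N$ traversed by the two walks. Let $e(a,b)$ be its number of edges. Let $r(a,b)$ be its number of edges minus its number of vertices plus one.

\begin{lemma}
\label{l:count}
If $N\ge2e^{150\lambda}$, then for $r_0\in\{0,1\}$, writing $m=m(a,b)$,
\begin{equation}
\label{eq:count}
\sum_{a,b:\ r(a,b)\ge r_0}(m+2)\,\kappa^{e(a,b)}\frac{(\lambda/d)^m}{m!}\le C_TN^{-r_0}.
\end{equation}
In particular $\E\Lambda_i\le C_T$ and $\E\Theta_i\le C_T/N$ on $G^N$.
\end{lemma}

\begin{proof}
Fix $m\ge1$ and $r$. The walks do not backtrack, so only $i$, $\pi(a)$ and $\pi(b)$ can be leaves of the trace. The sum of $\deg-2$ over the trace is $2r-2$. Hence all its degrees are at most $2r+3$.

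There are at most $(m+1)^2$ choices for $|a|$ and for the length of the common initial segment of $a$ and $b$. List the steps of $a$, followed by the steps of $b$ after this segment. Each of these $m$ steps is of one of three kinds:
\begin{itemize}
\item it visits a new vertex, with at most $N$ choices and a factor $\kappa$;
\item it uses a new edge to a vertex already seen, with at most $m$ choices and a factor $\kappa$;
\item it repeats an edge, with at most $2r+3$ choices.
\end{itemize}
Exactly $r$ steps are of the second kind. We have $\kappa=d/N$, $d\ge1$ and $m^r\le e^m(2r+3)^r$. So the sum of $\kappa^{e(a,b)}$ over these pairs is at most
$$(m+1)^23^md^mN^{-r}m^r(2r+3)^{m-r}\le(m+1)^2\big(3ed(2r+3)\big)^mN^{-r}.$$
Since $(m+2)(m+1)^2\le2\cdot8^m$, the left-hand side of \eqref{eq:count} is at most
$$2\sum_{r\ge r_0}N^{-r}\exp\big(24e\lambda(2r+3)\big).$$
This geometric series has ratio at most $1/2$, which proves \eqref{eq:count}.

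A trace is contained in $G^N$ with probability at most $\kappa^{e(a,b)}$. Given this event and the labels, the mean of $\rho_{\pi(a)}$ is at most $m+2$. In a tree a non-backtracking walk is determined by its endpoints, so the pairs in $\Theta_i$ have $r\ge1$. For $\Lambda_i$ take $b=a$.
\end{proof}

If $N<2e^{150\lambda}$, then $N\le C_T$ and the bounds in Theorem \ref{t:main} and Lemma \ref{l:mean} below are trivial. We may therefore use Lemma \ref{l:count} freely in their proofs.

\subsection{Fluctuations}

We need the supremum over times and intervals without a logarithmic loss. For a finite signed measure $\mu$ on $\R^2$, let $\|\mu\|_{\rm q}$ be the supremum of $|\mu(A)|$ over the quadrants $A=(-\infty,t]\times(-\infty,x]$.

\begin{lemma}
\label{l:ES}
Let $\mu$ be a finitely supported signed measure that is a function of independent variables $Y_1,\dots,Y_N$, with $\E\|\mu\|_{\rm TV}<\infty$. Let $\mu^{(i)}$ be obtained by resampling $Y_i$. Then
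$$\E\|\mu-\E\mu\|_{\rm q}\le C\Big(\sum_i\E\|\mu-\mu^{(i)}\|_{\rm TV}^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $\chi_i$ be independent uniform signs. For fixed signed measures $\nu_i$,
\begin{equation}
\label{eq:type}
\E\Big\|\sum_i\chi_i\nu_i\Big\|_{\rm q}\le C\Big(\sum_i\|\nu_i\|_{\rm TV}^2\Big)^{1/2}.
\end{equation}
Indeed, by convexity it suffices to treat point masses $\nu_i=c_i\delta_{y_i}$ with $\sum c_i^2=1$. Quadrants form a VC class, so their $\varepsilon$-covering numbers in $L^2(\sum c_i^2\delta_{y_i})$ are bounded by a fixed polynomial in $1/\varepsilon$. Dudley's entropy bound then gives \eqref{eq:type}; see \cite[Theorem 2.6.4 and Corollary 2.2.8]{VW}.

By \cite[Theorem 1.2]{IHV}, every function $g$ from $\{-1,1\}^N$ to a normed space satisfies
$$\E\|g(\chi)-\E g(\chi)\|\le\frac\pi2\sup_\vartheta\E\Big\|\sum_i\vartheta_i\,\partial_ig(\chi)\Big\|.$$
Here $2\partial_ig(\chi)$ is $g(\chi)$ minus its value with the $i$th sign flipped. The supremum is over vectors $\vartheta$ of i.i.d.\ centered variables of variance one, independent of $\chi$. By symmetrisation, \eqref{eq:type} and Jensen's inequality, for the norm $\|\cdot\|_{\rm q}$ the right-hand side is at most $C(\sum_i\E\|\partial_ig\|^2_{\rm TV})^{1/2}$.

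Take two independent copies $Y^+,Y^-$ of $Y$. Apply the last bound, conditionally on them, to $g(\chi)=\mu(Y_1^{\chi_1},\dots,Y_N^{\chi_N})$. Unconditionally, $g(\chi)$ and $g(-\chi)$ are independent copies of $\mu$, so
$$\E\|\mu-\E\mu\|_{\rm q}\le\E\|g(\chi)-g(-\chi)\|_{\rm q}\le2\E\|g(\chi)-\E_\chi g\|_{\rm q}.$$
Since $2\partial_ig(\chi)$ has the law of $\mu-\mu^{(i)}$, the lemma follows.
\end{proof}

\begin{proof}(Theorem \ref{t:main})
The bounds in Theorem \ref{t:cover} do not depend on the initial configuration. Averaging them over $i$ and using Lemma \ref{l:count} and the Cauchy--Schwarz inequality gives \eqref{eq:bias}.

For the fluctuations, condition on the graph and the initial configuration. Fix $s\in\cS$ and put $x_i=i/N$. Let $\mu$ have mass $\xi_{i,s}(0)$ at $(0,x_i)$, and mass $\xi_{i,s}(t)-\xi_{i,s}(t-)$ at $(t,x_i)$ for $0<t\le T$. Then
\begin{equation}
\label{eq:mu}
\mu([0,t]\times[0,x])=\sum_i\ind{x_i\le x}\xi_{i,s}(t).
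\end{equation}
Resample $\Pi_i$. Lemma \ref{l:spread} applies with $H=G^N$, $D_0=\{i\}$ and all $b_j=0$. Jumps made by a vertex before it enters $D$ cancel, so
$$\|\mu-\mu^{(i)}\|_{\rm TV}\le2|D(T)|+K+K'.$$
Here $K$ and $K'$ count the jumps made in the two processes by vertices already in $D$. The compensator $\Gamma$ of $K$ is at most $LT\rho(D(T))$, and $\E_G K^2\le2\E_G\Gamma+2\E_G\Gamma^2$. The same holds for $K'$. As $1\le|D|\le\rho(D)$, Lemma \ref{l:spread} yields
\begin{equation}
\label{eq:TV}
\E_G\|\mu-\mu^{(i)}\|_{\rm TV}^2\le C_T\,\E_G\rho(\cC(i))^2 .
\end{equation}
The interval norm of a step function is attained on intervals with grid endpoints. Therefore Lemma \ref{l:ES} gives
$$\E_G\sup_{t\le T}\|\xi^N(t)-\E_G\xi^N(t)\|_\I\le\frac{C_T}N\Big(\sum_i\E_G\rho(\cC(i))^2\Big)^{1/2}.$$
The right-hand side depends only on the graph. By Lemma \ref{l:cluster}, its mean is at most $C_TN^{-1/2}$. Together with \eqref{eq:bias}, this proves \eqref{eq:main}.
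\end{proof}

\subsection{Independent initial states}

Put
$$Z_s(t,x)=\frac1N\sum_i\ind{U_i\le x}\xi_{i,s}(t).$$
Let $\widehat F$ be the empirical distribution function of the labels. Then $Z_s(t,x)=\int_0^{\widehat F(x)}\xi^N_s(t,y)\dd y$. For both kinds of labels $\E\sup_x|\widehat F(x)-x|\le CN^{-1/2}$, so
\begin{equation}
\label{eq:Z}
\E\sup_{s,t,x}\Big|Z_s(t,x)-\int_0^x\xi^N_s(t,y)\dd y\Big|\le CN^{-1/2}.
\end{equation}
It thus suffices to compare $Z_s(t,x)$ with $\int_0^xu^d_s(t,y)\dd y$.

The function $Z$ does not depend on how the vertices are numbered. In this subsection we work in the setting of Theorem \ref{t:limits}(a) and leave the labels unordered. The \emph{types} $z_i=(U_i,\sigma_i(0))$ are then i.i.d. The edge $ij$ is present when $\zeta_{ij}\le\kappa W(U_i,U_j)$, for independent uniform variables $\zeta_{ij}$.

\begin{lemma}
\label{l:mean}
For every Borel set $J\subset[0,1]$, $s\in\cS$ and $t\le T$,
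$$\Big|\pr(U_1\in J,\sigma_1(t)=s)-\int_Ju^d_s(t,x)\dd x\Big|\le C_T\min\Big\{\frac1{\sqrt N},\frac{1+M}N\Big\}.$$
\end{lemma}

\begin{proof}
It is enough to prove the second bound. The first then follows by using the rates $q^\eta$ with $\eta=N^{-1/2}$, together with \eqref{eq:mollify}. Indeed, the mean of $h$ is at most $\sum_kd^kw_k(T)\le C_T$, both at a vertex of $G^N$ and at the root of the Poisson tree.

Let the rates be smooth. By Theorem \ref{t:cover} and Lemma \ref{l:count}, we may replace the probability by $\E[\ind{U_1\in J}v_{1,s}(t)]$. We truncate all trees at depth $R$ and prove bounds that are uniform in $R$.

\emph{Step 1: from the cover to a binomial tree.} Attach to each $a\in\T(K_N,1)$ a type $z_a=(x_a,s_a)$, and to each $a\ne o$ a number $\zeta_a$. Call the edge $a^-a$ open if $\zeta_a\le\kappa W(x_{a^-},x_a)$. Let $X$ be the open cluster of the root, with states $s_a$. Put $\Phi=\ind{x_o\in J}F_t(X)$, where $f$ is the indicator of $s$.

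The cover of $G^N$ arises when the coordinates are tied in classes: $z_a=z_{\pi(a)}$ and $\zeta_a=\zeta_{\pi(a^-)\pi(a)}$. We make the coordinates independent, one class at a time. Display only the $n$ coordinates of the current class. Let $Y$ be their common value, and let $Y',Y_1,\dots,Y_n$ be independent copies of it. The change in $\E\Phi$ is the sum over $k$ of the means of
$$\Phi(Y_1,\dots,Y_{k-1},Y,y,\dots,y)-\Phi(Y_1,\dots,Y_{k-1},Y_k,y,\dots,y)$$
at $y=Y$. At $y=Y'$ this expression has mean zero. Passing from $Y'$ to $Y$ one coordinate at a time produces one second difference for each pair $a\ne b$ in the class.

Changing $z_a$ or $\zeta_a$ changes $X$ only below $a$. By Lemma \ref{l:influence}, the second difference is at most $B_{m(a,b)}(T)$. If one of the two vertices is the root, use part (a) of that lemma twice. The second difference vanishes unless every edge on the paths from $o$ to $a$ and $b$ is open in at least one of the four configurations. Only two coordinates vary, and distinct edges of $K_N$ use independent variables. So this event has probability at most $4\kappa^{e(a,b)}$.

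Distinct walks in one class have the same endpoint or the same last edge, so their trace is not a tree. Each pair occurs in at most two classes. By \eqref{eq:B} and \eqref{eq:count}, the total change is at most $C_T(1+M)/N$.

\emph{Step 2: from binomial to Poisson.} With independent coordinates, $X$ is constructed like the Poisson tree with a uniform root label. The only difference is that the numbers of candidates are $\mathrm{Bin}(n,\kappa)$, with $n=N-1$ at the root and $n=N-2$ elsewhere.

Replace these laws by Poisson$(d)$ one vertex at a time, starting from the deepest generation. Fix a vertex at depth $k$ and condition on everything except its descendants. Let $\psi(l)$ be the mean of $\Phi$ when the vertex has $l$ candidates. Their branches are i.i.d., so by Lemma \ref{l:influence} the first and second differences of $\psi$ are bounded by $w_{k+1}(T)$ and $B_{k+2}(T)$.

A Bernoulli$(\kappa)$ variable and a Poisson$(\kappa)$ variable $P$ have the same mean, and $\E\binom P2=\kappa^2/2$. Replace the $n$ Bernoulli summands in turn, and then add a Poisson$(d-n\kappa)$ variable. By the discrete Taylor formula, $\E\psi$ changes by at most
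$$N\kappa^2B_{k+2}(T)+2\kappa w_{k+1}(T).$$
The expected number of vertices at depth $k$ is at most $d^k$. By \eqref{eq:B}, the total change is at most
\[
\frac1N\sum_{k\ge0}\big(d^{k+2}B_{k+2}(T)+2d^{k+1}w_{k+1}(T)\big)\le\frac{C_T(1+M)}N.\qedhere
\]
\end{proof}

\begin{proof}(Theorem \ref{t:limits}(a))
Apply Lemma \ref{l:ES} to the measure in \eqref{eq:mu} with $x_i=U_i$, viewed as a function of $Y_i=(z_i,\Pi_i,(\zeta_{ij})_{j<i})$. Take the resampled variables from an independent copy $Y'$. Let $H$ consist of the pairs with $\min(\zeta_{ij},\zeta'_{ij})\le\kappa$.

Resampling $Y_i$ changes only vertex $i$ and its edges, and both graphs lie in $H$. Conditionally on everything but the Poisson processes, Lemma \ref{l:spread} applies with $D_0=\{i\}$ and all $b_j=0$. So \eqref{eq:TV} holds, with $\rho$ and $\cC$ computed in $H$. By Lemma \ref{l:cluster},
$$\E\sup_{t\le T,\,x}|Z_s(t,x)-\E Z_s(t,x)|\le C_TN^{-1/2}.$$
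Lemma \ref{l:mean} with $J=[0,x]$ and \eqref{eq:Z} complete the proof.
\end{proof}

\subsection{General initial states}

\begin{proof}(Theorem \ref{t:limits}(b) and (c))
We couple the process with one that has independent initial states.

\emph{Matching the vertices.} Let $z'_i=(U'_i,\sigma_i'(0))$ be i.i.d.\ types as in part (a), independent of the given types $z_i$. Let $Z'$ be the analogue of $Z$, and put
$$\delta=\max_s\sup_x|Z_s(0,x)-Z'_s(0,x)|,\qquad\text{so that}\quad\E\delta\le\varepsilon_N+CN^{-1/2}.$$
For each state $s$, match the vertices initially in state $s$ in the two families, in increasing order of their labels. At most $|\cS|\delta N$ vertices of each family are left over; match these arbitrarily. Renumber the second family so that $z_i$ is matched with $z'_i$.

For each $x$, at most $2|\cS|\delta N$ indices have exactly one of $U_i,U_i'$ in $[0,x]$. It follows that $\sum_i|g(U_i)-g(U_i')|$ is at most $2|\cS|\delta N$ times the total variation of $g$. Apply this to each argument of an approximating graphon $\widetilde W$, and optimise over $\widetilde W$:
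\begin{equation}
\label{eq:match}
\frac1{N^2}\E\sum_{i<j}|W(U_i,U_j)-W(U'_i,U'_j)|\le C\omega,\qquad\omega:=\omega_W(\varepsilon_N+N^{-1/2}).
\end{equation}
Note also that $\omega\ge\varepsilon_N+N^{-1/2}$.

\emph{Coupling the edges.} Condition on $z$ and $z'$, and order the pairs $e=ij$. Put $p_e=\kappa W(U_i,U_j)$ and $p'_e=\kappa W(U_i',U_j')$. Let $\hat p_e$ be the conditional probability that $e\in G^N$, given $z$ and the status of the earlier pairs. Using the same independent uniforms $\zeta_e$, construct
$$G^N=\{e:\zeta_e\le\hat p_e\},\qquad H=\{e:\zeta_e\le p_e\},\qquad G'=\{e:\zeta_e\le p'_e\}.$$
Run the process on $G^N$ and $H$ from $\sigma(0)$, and on $G'$ from $\sigma'(0)$, all with the same $\Pi_i$.

We compare each of the other two processes with the one on $H$. Lemma \ref{l:spread} applies with $b_i$ equal to $L/d$ times the number of pairs at $i$ on which the two graphs differ. Let $g_e$ be the value of $h_i+h_j$ in the graph $H\cup\{e\}$. Then $h_i+h_j\le g_e\le2(h_i+h_j)$, where $h$ is computed in $H$. Neither $g_e$ nor $\hat p_e$ depends on $\zeta_e$. Summing \eqref{eq:spread} over $j$ gives
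\begin{equation}
\label{eq:D}
\E|D(T)|\le C_T\E|D_0|+\frac{LT}d\sum_e\E\big[g_e|r_e-p_e|\big],
\end{equation}
where $r_e=p'_e$ for $G'$ and $r_e=\hat p_e$ for $G^N$.

For $G'$ we have $|D_0|\le|\cS|\delta N$, and $\E[g_e\mid z,z']\le C_T$ by Lemma \ref{l:cluster}. So \eqref{eq:match} gives $\E|D(T)|\le C_TN\omega$. The function $Z$ of the process on $H$ differs from $Z'$ by at most $2|\cS|\delta+|D(T)|/N$. By part (a) and \eqref{eq:Z}, the process on $H$ is within $C_T\omega$ of $u^d$, in the sense of the theorem. In case (b) we have $\hat p_e=p_e$ and $G^N=H$, so (b) is proved.

\emph{Dependence on the edges.} Let $\mathrm{kl}(r,p)$ be the relative entropy of Bernoulli$(r)$ with respect to Bernoulli$(p)$. By the chain rule, $\E\sum_e\mathrm{kl}(\hat p_e,p_e)$ is the mutual information of $G^N$ and $\sigma(0)$ given the labels. It is thus at most $N\log|\cS|$.

For every real $y$ we have $yr\le\mathrm{kl}(r,p)+\log(1-p+pe^y)$, and hence
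$$y(r-p)\le\mathrm{kl}(r,p)+py^2e^{|y|}.$$
By Lemma \ref{l:cluster} there is a $\theta_0=1/C_T$ such that $\E[g_e^2e^{\theta_0g_e}\mid z]\le C_T$. Take $y=\pm\theta g_e$ with $\theta=\theta_0d^{-1/2}$. Then
$$\sum_e\E\big[g_e|\hat p_e-p_e|\big]\le\frac{N\log|\cS|}\theta+C_T\theta N^2\kappa\le C_TN\sqrt d .$$
By \eqref{eq:D} with $D_0=\emptyset$, the processes on $G^N$ and $H$ differ at no more than $C_TNd^{-1/2}$ vertices on average. Together with part (d), this proves (c).
\end{proof}

\subsection{Lower bounds}

\begin{proof}(Proposition \ref{p:sharp})
(i) Start every vertex in state $0$ and let it jump to state $1$ at rate $1$. The number of vertices in state $0$ at time $1$ is $\mathrm{Bin}(N,e^{-1})$, independently of the graph. Its mean distance from any constant is at least $c\sqrt N$.

(ii) The graph is $K_N$. Use the states $+,-,0,1$, with $N/3$ vertices initially in each of $+$, $-$ and $0$. A vertex jumps from $\pm$ to $\mp$ at rate $\phi_\mp$. It jumps from $0$ to $1$ at rate $g(Y)$, where $Y=\phi_+-\phi_-$. We take either $g(y)=|y|$ or $g(y)=1-\cos y$. Jumps to $1$ affect no other rate. So a vertex started in $0$ has jumped by time $T$ with probability
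$$P=\E\Big[1-\exp\Big(-\int_0^Tg(Y_t)\dd t\Big)\Big].$$

On the cover, $NY_t$ is a sum of $2N/3$ independent signs, and its mean is zero by symmetry. Thus $\E Y_t^2\le1/N$. This gives $P\le TN^{-1/2}$ for the first choice of $g$, and $P\le T/(2N)$ for the second.

On $K_N$, the process $\sqrt NY$ is a martingale with jumps of size $2N^{-1/2}$. Its predictable quadratic variation is $\int_0^t(8/9-2Y_\tau^2)\dd\tau$. It therefore converges in law to a Brownian motion of variance $8t/9$. By Fatou's lemma, $\liminf\sqrt NP\ge c'T^{3/2}$ for the first choice, with an absolute $c'>0$, and $\liminf NP\ge2T^2/9$ for the second. For a large fixed $T$ these exceed the bounds on the cover. This applies to a third of the vertices, which proves (ii).

(iii) We use a non-smooth variant of the degree process of \cite{DK}. Start every vertex in state $0$ and let it jump to $1$ at rate $\big|\|\phi\|-1\big|$. The solution of \eqref{eq:PDE} is constant. The expected fraction of vertices in state $1$ at time $1$ is $\E[1-e^{-|Y-d|/d}]$, where $Y\sim\mathrm{Bin}(N-1,\kappa)$. We have $\E(Y-d)^2\ge d/4$ and $\E(Y-d)^4\le Cd^2$. By the Paley--Zygmund inequality, the fraction is at least $cd^{-1/2}$.
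\end{proof}

\section{Conclusion}
\label{s:concl}

Kurtz's rate $N^{-1/2}$ holds on graphs sampled from any graphon, at any density and from any initial condition, once the mean-field equation is replaced by the cavity approximation. For independent initial states the approximation can be taken to be the deterministic function $u^d$, which tends to the solution of the PDE as $d\to\infty$.

The bound \eqref{eq:main} is optimal for each $d$. The two exponents in the bias bound \eqref{eq:bias} have been shown to be optimal only among bounds that are uniform in $d$. We have not determined the exact order of the bias for non-smooth rates when $1\ll d\ll N$. It would also be useful to find stability conditions under which the factor $e^{CT}$ can be removed.

\end{document}
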